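\documentclass[12pt,reqno]{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{Dixon's asymptotic by counting invariant digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by elementary counting that two random elements of $S_n$ lie in a common primitive group not containing $A_n$ with probability at most $\exp(-cn^{1/2}\log n)$.
This recovers, and slightly sharpens, a theorem of Eberhard.
The proof uses neither the classification of finite simple groups nor the theory of coherent configurations.
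\end{abstract}
\maketitle

\section{Introduction}

This note contains a short elementary proof of the theorem below.

\begin{theorem}\label{thm:main}
Let $x,y\in S_n$ be independent and uniformly random.
The probability that $x$ and $y$ lie in a common primitive subgroup of $S_n$ not containing $A_n$ is at most $\exp(-cn^{1/2}\log n)$, where $c>0$ is an absolute constant.
\end{theorem}

Eberhard~\cite{E} obtained the bound $\exp(-c(n\log n)^{1/2})$ without the classification of finite simple groups (CFSG), improving on~\cite{EV}.
(With CFSG, Babai~\cite{B89} obtained $n^{\sqrt n}/n!$.)
Eberhard's proof rests on a deep theorem of Sun and Wilmes~\cite{SW} classifying the primitive coherent configurations with many automorphisms.
We replace that theorem by the counting argument of Proposition~\ref{prop:digraphs}.
This leaves the $2$-transitive groups, for which crude forms of known estimates suffice, and we include their proofs.
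The only theorem quoted in the proof is Jordan's: \emph{a primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$} \cite[Theorem~3.3A]{DM}.

Dixon found the asymptotic series for the probability that $\langle x,y\rangle$ is transitive~\cite{D05}, and showed that it is transitive but imprimitive with probability at most $n2^{-n/4}$~\cite{D69}.
So, as in~\cite{E}, his expansion follows without CFSG.

\begin{corollary}
For $x,y$ independent and uniform in $S_n$, or in $A_n$,
\[
 \Prob(\langle x,y\rangle\ge A_n)\sim 1-\frac1n-\frac1{n^2}-\frac4{n^3}-\frac{23}{n^4}-\frac{171}{n^5}-\cdots.
\]
\end{corollary}

\section{Invariant digraphs}

Throughout, $n$ is large and $x,y\in S_n$ are independent and uniform.
Permutations act on the right, on $\Omega=\{1,\dots,n\}$ and coordinatewise on tuples.
A \emph{digraph} is a set $\Gamma\subseteq\Omega^2$, and $\Aut\Gamma$ is its stabilizer in $S_n$.

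If $g$ and $h$ have supports $S$ and $T$, and $I=S\cap T$, then $[g,h]=g^{-1}h^{-1}gh$ fixes every point outside $I\cup I^g\cup I^h$.
Hence
\begin{equation}\label{eq:comm}
 T^g\ne T\quad\Longrightarrow\quad 0<|\operatorname{supp}[g,h]|\le 3|S\cap T|.
\end{equation}
In particular, if $|S\cap T|=1$ then the even permutation $[g,h]$ is a $3$-cycle.

\begin{lemma}[Bochert~\cite{Bo89}]\label{lem:index}
Let $B$ be a finite set.
A subgroup $H\le\Sym(B)$ containing no $3$-cycle has index at least $\ceil{|B|/2}!$.
\end{lemma}

\begin{proof}
Take $D\subseteq B$ of maximum size with $H\cap\Sym(D)=1$.
The index of $H$ is at least $|D|!$.
If $|D|<|B|/2$, then some $g\in H$ supported in $B\setminus D$ moves a point $\alpha$, and some nontrivial $h\in H$ is supported in $D\cup\{\alpha\}$.
Their supports meet exactly in $\alpha$, so $H$ contains a $3$-cycle, a contradiction.
\end{proof}

The idea of the next proof is to reveal all of $x$ and about nine tenths of $y$.
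This leaves only $2^{O(n)}$ candidates for an invariant digraph, few enough for a union bound using Lemma~\ref{lem:index}.

\begin{proposition}\label{prop:digraphs}
The probability that $x$ and $y$ lie in a common primitive group that is not $2$-transitive is at most $\exp(-cn^{1/2}\log n)$ for a constant $c>0$.
\end{proposition}

\begin{proof}
For a subset $U$ of $\Omega$ or $\Omega^2$, put $\partial U=\{u\in U:u^y\notin U\}$.
We first check that, except with probability $\exp(-cn^{1/2}\log n)$,
\begin{itemize}
\item[(a)] $x$ has at most $n/20$ cycles, and
\item[(b)] $|U|\le2|\partial U|$ for every $x$-invariant $U\subseteq\Omega$ with $\sqrt n/11\le|U|\le n/12$.
\end{itemize}
A given $k$-set is $x$-invariant with probability $1/\binom nk$, so on average $x$ has one invariant set of each size.
A permutation with $r$ cycles has $2^r$ invariant sets, so (a) fails with probability at most $(n+1)2^{-n/20}$.
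Independently of $x$, the probability that $y$ maps at least half of a given $k$-set into that set is at most $2^k(k/n)^{k/2}$.
This expression decreases in $k$ for $k\le n/12$.
Summing over $k$, we see that (b) fails with probability at most $n\cdot n^{-\sqrt n/44}$.

Let $B$ consist of the smallest $\floor{|C|/10}$ points of each cycle $C$ of $x$, and let $R=\Omega\setminus B$.
If (a) holds then $|B|\ge n/20$.
Form a graph on $\Omega^2$ by joining $q$ to $q^x$ for all $q\in\Omega^2$, and $q$ to $q^y$ for all $q\in R^2$.
We claim that \emph{if \textup{(b)} holds then this graph has at most $25n$ components}.

Let $Q$ be a union of components with $|Q|\le n/12$, and let $f(\alpha)$ be the number of pairs in $Q$ with first coordinate $\alpha$.
Since $f$ is constant on the cycles of $x$, at most a tenth of the pairs in $Q$ have first coordinate in $B$.
The same holds for the second coordinate, and $\partial Q$ is disjoint from $R^2$, so
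\[
 |\partial Q|\le|Q|/5.
\]
The sets $U_j=\{\alpha:f(\alpha)\ge j\}$, for $j\ge1$, are nested, $x$-invariant, and of size at most $n/12$.
Let $U$ be the largest of them of size less than $\sqrt n/11$ (possibly empty).
Then (b) applies to every $U_j$ not contained in $U$, so
\[
 \sum_{\alpha\notin U}f(\alpha)
 =\sum_j|U_j\setminus U|
 \le2\sum_j|\partial U_j|
 =2\sum_\alpha\bigl(f(\alpha)-f(\alpha^y)\bigr)_+
 \le2|\partial Q|.
\]
The last step holds because $y$ maps into $Q$ at most $f(\alpha^y)$ of the pairs with first coordinate $\alpha$.
Thus at most two fifths of the pairs in $Q$ have first coordinate outside $U$.
Likewise, at most two fifths have second coordinate outside some set $V$ of size less than $\sqrt n/11$.
Therefore
\[
 |Q|\le5|U||V|<n/24.
\]
So no union of components has size in $[n/24,n/12]$.
Adding up the components of size at most $n/24$ one at a time, we find that their total size is less than $n/24$.
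There are at most $24n$ larger components, and the claim follows.

The set $B$ and the graph depend only on $x$ and $y|_R$.
Condition on any value of $(x,y|_R)$ for which $|B|\ge n/20$ and there are at most $25n$ components.
Then $y$ is uniform in a coset $\Sym(B)y_0$.

Suppose $x,y\in M$, where $M$ is primitive but not $2$-transitive, and let $\Gamma$ be an orbit of $M$ on ordered pairs of distinct points.
Then $\Gamma$ is a union of components.
Also $\Aut\Gamma$ is primitive and not $2$-transitive, so it has no $3$-cycle by Jordan's theorem.
At most $2^{25n}$ digraphs $\Gamma$ have these two properties.
For each of them, $\Aut\Gamma\cap\Sym(B)y_0$ is empty or a coset of $\Aut\Gamma\cap\Sym(B)$.
By Lemma~\ref{lem:index}, the conditional probability that $y$ preserves one of them is at most
\[
 2^{25n}/\ceil{n/40}!=\exp\bigl(-(1/40+o(1))\,n\log n\bigr).
\]
Adding the probability that (a) or (b) fails completes the proof.
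\end{proof}

\begin{remark}
The proof of (b) is the usual first-moment argument for expansion of random graphs, and the use of the level sets $U_j$ is borrowed from the proof of the discrete Cheeger inequality.
\end{remark}

\section{Doubly transitive groups}

It remains to see that a $2$-transitive group not containing $A_n$ is almost always too small to contain $\langle x,y\rangle$.
Put $L=\ceil{n^{1/5}}$.

\begin{lemma}\label{lem:order}
If $M\le S_n$ is $2$-transitive and does not contain $A_n$, then $|M|<2^L$.
\end{lemma}

\begin{proof}
Let $g\in M\setminus\{1\}$ have support $S$ of least possible size $m$.
We show that $m\ge n/13$.
As $M$ contains no transposition or $3$-cycle, $m\ge4$, and we may assume $m<n$.
Fix $\alpha\in S$, and let $T$ be the support of a uniformly random $M$-conjugate of $g$.
By $2$-transitivity, for each $\gamma\ne\alpha$,
\[
 \Prob(\gamma\in T\mid\alpha\in T,\ \alpha^g\notin T)
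 \le\frac{\Prob(\alpha,\gamma\in T)}{\Prob(\alpha\in T,\ \alpha^g\notin T)}
 =\frac{m-1}{n-m}.
\]
So some conjugate has $T^g\ne T$ and $|S\cap T|\le1+m^2/(n-m)$.
Now \eqref{eq:comm} gives $m/4\le m-3\le3m^2/(n-m)$, whence $m\ge n/13$.

Let $h\in M$ have order $N$, and let $\ell(\omega)$ be the length of its cycle through $\omega$.
For each prime $p\mid N$, the element $h^{N/p}$ moves at least $n/13$ points $\omega$, and for these $\ell(\omega)$ is divisible by the full power of $p$ in $N$.
Hence $N^{n/13}\le\prod_\omega\ell(\omega)\le n^n$, that is, $N\le n^{13}$.
In contrast, for $t=\floor{n^{1/12}}$ some $\pi\in S_t$ has order greater than $n^{13}$.
Indeed, fix $d>12\cdot13$, and for each of the first $d$ primes take a cycle whose length is the largest power of that prime not exceeding $t/d$.
The disjoint product of these cycles has order at least a constant times $t^d$.

We claim that there is a set $\Delta$ of fewer than $t$ points whose pointwise stabilizer $M_{(\Delta)}$ has no orbit larger than $(1-\frac1{2t})n$.
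Otherwise we can choose distinct points $\alpha_1,\dots,\alpha_t$, each in such a large orbit of the stabilizer of its predecessors.
The $M$-orbit of $(\alpha_1,\dots,\alpha_t)$ in $\Omega^t$ then has size greater than $(1-\frac1{2t})^tn^t\ge n^t/2$.
The tuple obtained by permuting the coordinates by $\pi$ has an orbit of the same size, so the two orbits coincide.
Thus some element of $M$ induces $\pi$ on these $t$ points, and its order exceeds $n^{13}$, a contradiction.

By the claim and $2$-transitivity, for uniform $a\in M$ any two given distinct points lie in different orbits of $M_{(\Delta^a)}$ with probability at least $1/(2t)$.
Take $s=\ceil{4t\log n}$ independent translates $\Delta^a$.
Since $\binom n2e^{-s/(2t)}<1$, with positive probability every two points are separated in this way by some translate.
Then only the identity of $M$ fixes all $s$ translates pointwise, so
\[
 |M|\le n^{st}=\exp\bigl(O(n^{1/6}\log^2n)\bigr)<2^L.\qedhere
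\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:order} is a weak form of the bounds of Babai~\cite{B82} and Pyber~\cite{P} quoted in~\cite{E}, and the ideas in its proof are known.
The first paragraph is Bochert's minimal degree theorem~\cite{Bo92} with a worse constant.
The use of element orders is due to Babai and Seress~\cite{BS87,BS14}, and the construction of a base from translates of a small set follows~\cite{B82,P}.
\end{remark}

\begin{lemma}\label{lem:words}
We have $\Prob(|\langle x,y\rangle|<2^L)\le\exp(-cn^{3/5})$ for a constant $c>0$.
\end{lemma}

\begin{proof}
If $|\langle x,y\rangle|<2^L$, then two of the $2^L$ words of length $L$ in $x$ and $y$ (without inverses) take the same value.
Fix two distinct such words $u,v$, and cancel their common prefix, so that they start with different letters.

We run $k=\floor{n/(12L^2)}$ trials, revealing values of $x$ and $y$ only as needed.
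In each trial we pick an unvisited point $\omega$ and follow it letter by letter along $u$, and then from $\omega$ again along $v$.
The trial succeeds if every step reaches an unvisited point, in which case $\omega^u\ne\omega^v$.
At most $3kL$ points are visited altogether.
Until a trial fails, each of its steps asks for an unrevealed value, which is uniform in a set containing all the unvisited points.
So, whatever happened earlier, the trial fails with probability at most $2L\cdot3kL/n\le1/2$.
Hence $u$ and $v$ take the same value with probability at most $2^{-k}$, and summing over $u,v$ gives the bound $4^L2^{-k}$.
\end{proof}

By Lemmas~\ref{lem:order} and~\ref{lem:words}, the probability that $x$ and $y$ lie in a common $2$-transitive group not containing $A_n$ is at most $\exp(-cn^{3/5})$.
Together with Proposition~\ref{prop:digraphs}, this proves Theorem~\ref{thm:main} for large $n$.
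For each of the remaining $n$ the probability in the theorem is less than $1$, because $S_n$ is $2$-generated, so it suffices to decrease $c$.

\begin{remark}
Bounding $|\langle x,y\rangle|$ below by separating positive words is the strategy of~\cite{E}, where it is traced to \cite[Remark~1]{B89}.
The estimate for a single pair of words used above is the simple one of \cite[Section~2]{E17}; the finer estimate of~\cite{E} is not needed.
\end{remark}

\begin{thebibliography}{Boc92}

\bibitem[Bab82]{B82}
L.~Babai, \emph{On the order of doubly transitive permutation groups}, Invent. Math. \textbf{65} (1982), 473--484.

\bibitem[Bab89]{B89}
L.~Babai, \emph{The probability of generating the symmetric group}, J. Combin. Theory Ser. A \textbf{52} (1989), 148--153.

\bibitem[BS87]{BS87}
L.~Babai and \'A.~Seress, \emph{On the degree of transitivity of permutation groups: a short proof}, J. Combin. Theory Ser. A \textbf{45} (1987), 310--315.

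\bibitem[BS14]{BS14}
L.~Babai and \'A.~Seress, \emph{Element order versus minimal degree in permutation groups: an old lemma with new applications} (2014), arXiv:1401.0489.

\bibitem[Boc89]{Bo89}
A.~Bochert, \emph{Ueber die Zahl der verschiedenen Werthe, die eine Function gegebener Buchstaben durch Vertauschung derselben erlangen kann}, Math. Ann. \textbf{33} (1889), 584--590.

\bibitem[Boc92]{Bo92}
A.~Bochert, \emph{Ueber die Classe der transitiven Substitutionengruppen}, Math. Ann. \textbf{40} (1892), 176--193. For a modern account see B.~Schomburg, arXiv:2209.12049.

\bibitem[Dix69]{D69}
J.~D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. \textbf{110} (1969), 199--205.

\bibitem[Dix05]{D05}
J.~D. Dixon, \emph{Asymptotics of generating the symmetric and alternating groups}, Electron. J. Combin. \textbf{12} (2005), Research Paper 56.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics, vol.~163, Springer, New York, 1996.

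\bibitem[Ebe17]{E17}
S.~Eberhard, \emph{The trivial lower bound for the girth of $S_n$} (2017), arXiv:1706.09972.

\bibitem[Ebe23]{E}
S.~Eberhard, \emph{Dixon's asymptotic without the classification of finite simple groups}, Random Structures Algorithms (2023), doi:10.1002/rsa.21205; arXiv:2307.02151.

\bibitem[EV19]{EV}
S.~Eberhard and S.-C. Virchow, \emph{The probability of generating the symmetric group}, Combinatorica \textbf{39} (2019), 273--288.

\bibitem[Pyb93]{P}
L.~Pyber, \emph{On the orders of doubly transitive permutation groups, elementary estimates}, J. Combin. Theory Ser. A \textbf{62} (1993), 361--366.

\bibitem[SW15]{SW}
X.~Sun and J.~Wilmes, \emph{Structure and automorphisms of primitive coherent configurations} (2015), arXiv:1510.02195.

\end{thebibliography}
\end{document}
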